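\documentclass[11pt]{article}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb,amsthm,tikz,float}
\usepackage[colorlinks,citecolor=blue,linkcolor=red!60!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ecb}[2]{\ensuremath{\mathrm{EE}_{#1}^{#2}}}
\newcommand{\W}{\ensuremath{\mathcal{W}}}
\newcommand{\travel}{\mathit{travel}}

\begin{document}
\title{\bf A Short Proof of the Energy Bound for Group Search on a Line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two robots leave the origin of a line, and both must reach an exit hidden at an unknown distance $d$. They exchange information only when they meet, their speed is at most 1, and covering distance $x$ at speed $s$ costs energy $s^2x$. Czyzowicz et al.\ (ICALP 2019) proved that the optimal search time $9d$ can be attained with total energy $8.42588d$, which is less than a single robot needs.

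We give a short proof of this theorem, with the slightly better constant $8.42$. We alter the trajectories and let the robot that finds the exit wait before it chases its partner. Then three fixed speeds suffice, a single formula gives the meeting point for every position of the exit, and the energy bound follows by adding five linear terms. The proof uses no case analysis and no calculus.
\end{abstract}

\section{Introduction}

Search for a hidden point on the infinite line goes back to Bellman and Beck~\cite{Bellman,Beck}. A unit-speed robot that doubles its range at every turn reaches an exit at distance $d$ within time $9d$, and the factor 9 is best possible~\cite{BCR}. In \emph{group search}, or \emph{evacuation}, there are several robots and all of them must get to the exit. When they can only talk face-to-face (F2F), the best factor is still 9, as shown by Chrobak et al.~\cite{CGGM}.

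Czyzowicz et al.~\cite{Energy} asked how much \emph{energy} such a search takes, charging $s^2x$ for distance $x$ covered at speed $s$. The doubling robot spends $9d$ in the worst case, and the best two-robot strategies known at the time spend $28d/3$. The main theorem of~\cite{Energy} (Theorem~4.7 in the full version) says that two robots can meet the deadline $9d$ with total energy $8.42588d$. More generally, for speed limit $b$ and deadline $cd$ with $cb=9$, it gives energy $8.42588b^2d$ and competitive ratio $341.24814$.

The proof in~\cite{Energy} splits the positions of the exit into three ranges, and treats the meeting point, the deadline and the energy separately in each. The speeds depend on $d$, so the energy is given by three rational functions, whose monotonicity is established by differentiation at a numerically chosen parameter. This leads to the question we address: can the theorem be proved without these computations?

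\subsection{Our results}

We prove the theorem for all $b,c$ with $cb=9$, with energy at most $8.42b^2d$ and competitive ratio at most $341.01$ (Theorem~\ref{thm:main}). The gain in the constant is incidental. Our contribution is the proof, which relies on no earlier result and can be checked by hand.

The simplification comes from the algorithm. Suppose that the side containing the exit was searched up to distance $K$ in earlier rounds, and write $d=K+z$. We arrange that the finder's partner leaves the point $K$ at time $9K$, and that the finder starts its chase exactly $z$ time units later. The chase and the return then have the same shape for every exit, scaled by $z$. Hence one calculation covers all exits, and the return speed is a constant.

\subsection{Related Work}

The two strategies with energy $28d/3$ are Two-Turn~\cite{BS,CGGM}, in which the robots walk apart at speed $1/3$, and Fast-Slow~\cite{CGGM}, in which a doubling robot is trailed by one of speed $1/3$. Bampas et al.~\cite{Bampas} found time-optimal strategies for any two maximum speeds. Later work on the line includes energy under wireless communication~\cite{Wireless}, agents with unequal communication abilities~\cite{Abilities}, and targets that emerge over time~\cite{Emerging}. We know of no other proof of the F2F energy bound than the one in~\cite{Energy}.

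Our algorithm is a modification of the one in~\cite{Energy}. From there we take the three states, the interleaved three-phase rounds that grow by a factor of 4, the unit-speed run to each outer turning point, and the idea of returning just in time for the deadline. Having a slow robot leave the old frontier at time $9K$ is an idea from Fast-Slow~\cite{CGGM}; see also~\cite{Bampas}. What we add is the combination of these trajectories with a waiting rule, which makes the analysis linear. The results of~\cite{Energy} on constant-memory robots are independent of the theorem above, and we do not revisit them.

\medskip
\noindent\textbf{Paper Organization:}
Section~\ref{sec:prelim} recalls the model. Section~\ref{sec:algo} presents the algorithm and derives the theorem from three short statements. These are illustrated in Appendix~\ref{app:fig} and proved in Appendix~\ref{app:proofs}.

\section{Preliminaries}
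\label{sec:prelim}

We work in the model of~\cite{Energy}. Robots $L$ and $R$ are at the origin at time 0. The exit lies on an unknown side, at an unknown distance $d\ge 2$, and a robot detects it only by reaching it. The search ends when both robots are at the exit.

\medskip
\noindent\textbf{Robot model:}
The robots communicate only when they occupy the same point. They have unbounded memory, so they can keep track of position and time and compute with them. They may change speed or direction at any moment.

\medskip
\noindent\textbf{Energy model:}
A move of length $x$ at speed $s$ costs $s^2x$; in particular, standing still is free. The \emph{energy consumption} is the total cost of the moves of both robots.

\medskip
\noindent$\blacktriangleright$ \textbf{Problem \ecb{c}{b}:}
An algorithm is \emph{feasible} if no speed exceeds $b$ and, for every exit, the search ends by time $cd$. The goal is a feasible algorithm with low energy consumption.

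\medskip
Robots that knew the exit would walk to it at speed $1/c$ and spend $2d/c^2$. Accordingly, an algorithm with worst-case energy consumption $E(d)$ has \emph{competitive ratio} $\sup_d \frac{c^2}{2d}E(d)$.

\section{Solving \texorpdfstring{\ecb{c}{b}}{EE} with Three Fixed Speeds}
\label{sec:algo}

We take $b=1$ and $c=9$, and rescale at the end of the section. Apart from unit speed, the robots use an exploration speed $s$ and a return speed $r$, given by
\[
s=\tfrac{6}{11},\qquad r=\tfrac{17}{23}.
\]

\subsection{Algorithm \texorpdfstring{\W}{W}: Exploring, Waiting and Chasing}

The instruction $\travel(v,p)$ means going straight to position $p$ at speed $v$. Each robot stores a signed number $x$, initially $1/2$ for $R$ and $-1$ for $L$. It stays in the Exploration State until it finds the exit or is told about it.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\underline{\textsc{Exploration State}}\\[2pt]
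$\travel(1,-x/2)$, then wait until time $4.5|x|$.\\
\textbf{repeat}\quad $\travel(s,\,3.1x)$;\quad $\travel(1,\,4x)$;\quad $\travel(1,\,-2x)$;\quad $x\leftarrow 4x$.

\medskip
\underline{\textsc{Chasing State}} (on finding the exit at distance $d$)\\[2pt]
Wait at the exit until time $8|x|+d$. Then move toward the other robot at speed 1 until you meet it.

\medskip
\underline{\textsc{Exit State}} (both robots, after this meeting)\\[2pt]
Go to the exit at speed $r$.
\end{minipage}}
\end{center}

We call the iteration of the loop with value $x$ \emph{round $x$}, and we call its three moves \emph{phases}. Robot $R$ performs rounds $\frac12,2,8,\dots$ and robot $L$ performs rounds $-1,-4,-16,\dots$. Thus, if $x$ is a round of one robot, then $-2x$ is a round of the other.

\subsection{Performance Analysis}

We first record the timetable and the cost of the exploration.

\begin{proposition}[Proof on page~\pageref{pf:rounds}]
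\label{prop:rounds}
As long as a robot is exploring, the phases of its round $x$ begin and end as follows.
\[
\begin{array}{l|cccc}
\text{position} & -x/2 & 3.1x & 4x & -2x\\ \hline
\text{time} & 4.5|x| & 11.1|x| & 12|x| & 18|x|
\end{array}
\]
The energy it spends before round $x$ is at most $e|x|/3$, where $e:=6.9+3.6s^2$.
\end{proposition}

Now fix the exit. Let $X$ be $R$ if the exit is on the right and $L$ otherwise, and let $Y$ be the other robot. Since $d\ge2$, exactly one round $x$ of $X$ satisfies $|x|<d\le4|x|$. Put $K=|x|$ and write
\[
d=K+z,\qquad 0<z\le 3K.
\]
Reflecting the line if necessary, we assume that the exit is at $+d$. Then $K$ is a round of $X$, and $-2K$ is a round of $Y$. The next lemma describes the rest of the execution; see Figure~\ref{fig:run}.

\begin{lemma}[Proof on page~\pageref{pf:meet}]
\label{lem:meet}
Robot $X$ finds the exit in its round $K$, no later than time $8K+d$. It catches $Y$ at position $K-2.4z$ at time $9K+4.4z$, during the first phase of round $-2K$. The search ends at time $9d$.
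\end{lemma}

So \W\ is feasible for \ecb{9}{1}. Since we now know every move of both robots, it remains to add up the costs.

\begin{lemma}[Proof on page~\pageref{pf:energy}]
\label{lem:energy}
The energy consumption of \W\ is at most
\[
(6.9+5.1s^2)\,K+(3.7+3.1s^2+6.8r^2)\,z .
\]
\end{lemma}

As $s^2=\frac{36}{121}<0.298$ and $r^2=\frac{289}{529}<0.55$, the energy is at most
\[
8.4198\,K+8.3638\,z\ \le\ 8.42\,(K+z)\ =\ 8.42\,d .
\]
For general $b,c$ with $cb=9$, multiply all speeds in \W\ by $b$ and divide all times by $b$. The robots follow the same paths at speeds at most $b$, finish at time $9d/b=cd$, and spend $b^2$ times as much energy. The competitive ratio is therefore at most $8.42\,(cb)^2/2=341.01$. This gives our theorem.

\begin{theorem}
\label{thm:main}
Let $b,c>0$ with $cb=9$. Two unbounded-memory robots can solve \ecb{c}{b} with energy consumption at most $8.42\,b^2d$ for every exit at distance $d$, and hence with competitive ratio at most $341.01$. The only nonzero speeds they need are $\frac{6}{11}b$, $\frac{17}{23}b$ and $b$.
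\end{theorem}

We close with a word on the constants, which is not needed for the proof. If $3.1$ is replaced by a parameter $a$, reaching $4x$ at time $12|x|$ requires $s=\frac{2a+1}{2a+7}$, and finishing at time $9d$ requires $r=\frac{a+2}{10-a}$. A larger $a$ shortens the unit-speed part of each round but makes the return faster. The value $3.1$ roughly balances the two effects; we make no claim of optimality.

\appendix

\section{Figure}
\label{app:fig}

\begin{figure}[H]
\centering
\begin{tikzpicture}[x=0.8cm,y=-0.36cm,font=\small]
\draw[gray,dashed] (0,3.5) node[above,black]{$0$} -- (0,23.5);
\draw[gray,dashed] (1,3.5) node[above,black]{$K$} -- (1,23.5);
\draw[gray,dashed] (2.5,3.5) node[above,black]{$d$} -- (2.5,23.5);
\draw[->] (-7.5,4) -- (-7.5,9) node[below]{time};
\draw[blue,thick,dotted] (2.5,10) -- (3.1,11.1) -- (4,12) node[right,black]{$(4K,12K)$};
\draw[red,thick,dotted] (-2.6,15.6) -- (-6.2,22.2) node[below,black]{$(-6.2K,\,22.2K)$};
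\draw[blue,thick] (-0.5,4.5) node[left]{$X$} -- (2.5,10) -- (2.5,10.5) -- (-2.6,15.6);
\draw[red,thick] (-2,6) node[left]{$Y$} -- (1,9) -- (-2.6,15.6);
\draw[very thick] (-2.6,15.6) -- (2.5,22.5);
\fill (1,9) circle (2pt) node[left=9pt,fill=white,inner sep=1pt]{$(K,9K)$};
\fill (-2.6,15.6) circle (2pt) node[left=5pt]{$(K-2.4z,\,9K+4.4z)$};
\fill (2.5,22.5) circle (2pt) node[right]{$(d,9d)$};
\end{tikzpicture}
\caption{An execution with $d=2.5K$, with points labelled by position and time. Dotted lines show how the exploration would have continued. When $d$ varies, the chase and the return are rescaled about the point $(K,9K)$.}
\label{fig:run}
\end{figure}

\section{Proofs Omitted from Section~\ref{sec:algo}}
\label{app:proofs}

\subsection{Proposition~\ref{prop:rounds}}
\label{pf:rounds}
\begin{proof}
We use induction on the rounds. The first round starts at $-x/2$ at time $4.5|x|$, after a move of cost $|x|/2\le e|x|/3$.

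Suppose that round $x$ starts as claimed. Its phases have lengths $3.6|x|$, $0.9|x|$, $6|x|$ and speeds $s,1,1$. They therefore last $6.6|x|$, $0.9|x|$, $6|x|$, which gives the table, and together they cost $e|x|$. So round $4x$ starts at $-2x=-(4x)/2$ at time $18|x|=4.5|4x|$, and the energy spent by then is at most $e|x|/3+e|x|=e|4x|/3$.
\end{proof}

\subsection{Lemma~\ref{lem:meet}}
\label{pf:meet}
\begin{proof}
By Proposition~\ref{prop:rounds}, in the first phase of round $-2K$ robot $Y$ leaves position $K$ at time $9K$ and moves left at speed $s$ until time $22.2K$. None of its earlier moves goes to the right of $K$, so it does not find the exit by itself in this period.

Robot $X$ stays in $[-K,K]$ before round $K$. In that round it is due at $4K$ at time $12K$, and its speed is at most 1. Hence it reaches $d$ by time
\[
12K-(4K-d)=8K+d=9K+z .
\]
At exactly this time it leaves the exit, moving left at speed 1. At time $9K+4.4z$, which is at most $22.2K$ because $z\le3K$, the positions of $X$ and $Y$ are
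\[
(K+z)-3.4z=K-2.4z\qquad\text{and}\qquad K-s\cdot4.4z=K-2.4z .
\]
The gap between them shrinks at a constant rate, so this is the moment at which the chase ends. The exit is now $3.4z$ away, and the return takes time $3.4z/r=4.6z$. Both robots arrive at time $9K+9z=9d$.
\end{proof}

\subsection{Lemma~\ref{lem:energy}}
\label{pf:energy}
\begin{proof}
In round $K$, robot $X$ walks a distance $1.5K+z$, from $-K/2$ to the exit. It uses unit speed beyond $3.1K$ and speed $s<1$ before that. The unit-speed part has length $\max\{0,\,z-2.1K\}\le0.3z$, because $z\le 3K$. With Proposition~\ref{prop:rounds} and Lemma~\ref{lem:meet}, this accounts for all moves as follows.
\[
\begin{array}{l|l}
\text{moves} & \text{energy at most}\\ \hline
X\text{ before round }K,\text{ and }Y\text{ before round }{-2K} & eK/3+2eK/3=(6.9+3.6s^2)K\\
X\text{ from }{-K/2}\text{ to the exit} & s^2(1.5K+0.7z)+0.3z\\
X\text{ from the exit to the meeting point} & 3.4z\\
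Y\text{ from }K\text{ to the meeting point} & s^2\cdot2.4z\\
\text{both robots from the meeting point to the exit} & 2r^2\cdot3.4z
\end{array}
\]
The five entries add up to $(6.9+5.1s^2)K+(3.7+3.1s^2+6.8r^2)z$.
\end{proof}

\end{document}
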